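\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,width=16.2cm,top=3cm,bottom=3cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ddc}{dd^c}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\title[The complex Sobolev criterion]{A short proof of the complex Sobolev criterion for H\"older continuous Monge-Amp\`ere potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider the equation $(\ddc u+\omega)^n=\mu$ on a compact K\"ahler manifold $(X,\omega)$. Dinh, Ko\l odziej and Nguyen proved that it has a H\"older continuous solution exactly when $\mu$ is H\"older continuous on the complex Sobolev space $W^*(X)$. We give a short proof of this theorem and of its counterpart for domains in $\C^n$. The H\"older estimate comes from the maximum principle for smooth functions and a comparison of the solution with a single translate of itself. No capacities, extremal functions or global regularization of quasi-plurisubharmonic functions are needed.
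\end{abstract}

\maketitle

\section{Introduction}

Fix a connected compact K\"ahler manifold $(X,\omega)$ of dimension $n$ and volume $\int_X\omega^n=1$. We write $d^c=\frac{i}{2\pi}(\overline\partial-\partial)$ and $\omega_u=\ddc u+\omega$. A continuous function $u$ is {\it $\omega$-plurisubharmonic} ({\it $\omega$-psh}) when the current $\omega_u$ is positive. In that case $\omega_u^n$ is a probability measure.

The question is which probability measures $\mu$ can be written as
$$(\ddc u+\omega)^n=\mu$$
with $u$ H\"older continuous. Smooth positive volume forms have smooth potentials by Yau \cite{Yau}. Densities in $L^p$, $p>1$, were treated by Ko\l odziej \cite{K98,K08}, and more general measures in \cite{DDGHKZ,DN,KN,Ng}. We are concerned with the answer given by Dinh, Ko\l odziej and Nguyen \cite{DKN}.

It involves the {\it complex Sobolev space} $W^*(X)$ of Dinh and Sibony \cite{DS}, see also \cite{Vig}. A real function $f\in W^{1,2}(X)$ lies in this space if $df\wedge d^cf\leq T$ for a closed positive $(1,1)$-current $T$. Its norm is
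$$\|f\|_*:=\|f\|_{L^1(X)}+\inf_T\Big(\int_X T\wedge\omega^{n-1}\Big)^{1/2},$$
the infimum being taken over all such currents.

\begin{definition}\label{d:holder}
A finite measure $\mu$ on $X$ is {\it $W^*(X)$-H\"older continuous} if, for some $c,\alpha>0$, every smooth $f$ with $\|f\|_*\leq1$ satisfies $|\int f\,d\mu|\leq c\|f\|_{L^1(X)}^\alpha$.
\end{definition}

Since $\|f\|_{L^1}\leq\|f\|_*$, we may always take $\alpha\leq 1$. Our purpose is to give a simpler proof of the following result.

\begin{theorem}[\cite{DKN}]\label{t:main}
A probability measure $\mu$ on $X$ equals $(\ddc u+\omega)^n$ for some H\"older continuous $\omega$-psh function $u$ if and only if it is $W^*(X)$-H\"older continuous.
\end{theorem}

The same proof handles the local statement. For a bounded domain $\Omega\subset\C^n$, define the norm $\|\cdot\|_{*,\Omega}$, and the $W^*(\Omega)$-H\"older continuity of a compactly supported measure, by replacing $X$ with $\Omega$ and $\omega$ with $\omega_0:=\ddc|z|^2$ above.

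\begin{theorem}[\cite{DKN}]\label{t:local}
Suppose that $\Omega\Subset\C^n$ is a strictly pseudoconvex domain with smooth boundary $b\Omega$, and that $\mu$ is a finite positive measure compactly supported in $\Omega$. The problem $(\ddc u)^n=\mu$, $u|_{b\Omega}=0$, has a psh solution which is H\"older continuous on $\overline\Omega$ if and only if $\mu$ is $W^*(\Omega)$-H\"older continuous.
\end{theorem}

For the necessity of the condition on $\mu$, we sum a Poincar\'e type inequality over small balls. This takes one integration by parts.

Sufficiency is the harder half. In \cite{DKN} it is reduced, by means of capacities, to earlier existence and regularity theorems. These rest on Ko\l odziej's estimates, Demailly's regularization and Kiselman's minimum principle. We use none of these results. We smooth $\mu$, solve the equation by Yau's theorem, and prove one estimate: a lower bound for the measure of a sublevel set. A first application of this estimate bounds the solution, so that we can normalize it by $1\leq u\leq M$. We then take a pair of points which maximizes
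$$\frac{u(y)-u(x)}{u(y)\dist(x,y)^\beta},$$
and apply the estimate again, to compare $u$ with its translate by $y-x$ in normal coordinates at $x$. The factor $u(y)$ in the denominator produces a gain of positivity. The loss caused by curvature is proportional to $\beta$, so it is absorbed when $\beta$ is small. This is why one translation in one chart can replace a global regularization.

Section \ref{s:plan} lists the classical facts that we use and proves necessity. Section \ref{s:bounded} contains the smoothing of $\mu$, the sublevel estimate and the uniform bound. Both theorems are completed in Section \ref{s:end}. Section \ref{s:compare} compares the argument with earlier ones and records the ideas borrowed from them.

\section{Plan of the proof and the necessary condition}\label{s:plan}

We call a smooth, strictly positive volume form of mass $1$ a {\it smooth probability measure}. The proof of Theorem \ref{t:main} relies on three classical facts.

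\begin{itemize}
\item[(F1)] (Yau \cite{Yau}.) Every smooth probability measure on $X$ equals $\omega_w^n$ for a smooth function $w$ with $\omega_w>0$.
\item[(F2)] (H\"ormander, Tian \cite{Ti}.) There are $a,C>0$ such that $\int_Xe^{-aw}\omega^n\leq C$ for all smooth $\omega$-psh functions $w$ with $\max_Xw=0$.
\item[(F3)] (Chern-Levine-Nirenberg, Bedford-Taylor; see \cite[Chapter III, \S3]{De}.) Let $T$ be a closed positive current and $u$ a bounded continuous psh function on an open set $\Omega\subset\C^n$. Then $(\ddc u)^k\wedge T$ is a closed positive current, and it is weakly continuous in $u$ under locally uniform convergence. Its mass on a compact set $K\subset\Omega$ is at most $C_{K,\Omega}\|u\|_\infty^k$ times the mass of $T$ on $\Omega$.
\end{itemize}
For Theorem \ref{t:local} we also need the local analogue of (F1) and the comparison principle.
\begin{itemize}
\item[(F4)] (Caffarelli-Kohn-Nirenberg-Spruck \cite{CKNS}.) For $\Omega$ as in Theorem \ref{t:local}, every smooth strictly positive volume form on $\overline\Omega$ equals $(\ddc u)^n$ for a psh function $u\in C^\infty(\overline\Omega)$ vanishing on $b\Omega$.
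\item[(F5)] (Bedford-Taylor \cite{BT}.) Let $u,v$ be psh on a bounded open set $D\subset\C^n$ and continuous on $\overline D$. If $(\ddc v)^n\geq(\ddc u)^n$ on $D$ and $v\leq u$ on $bD$, then $v\leq u$ on $D$.
\end{itemize}

In Sections \ref{s:bounded} and \ref{s:end} we will establish the following statement about smooth functions.

\begin{theorem}\label{t:apriori}
If $\mu$ is a $W^*(X)$-H\"older continuous probability measure, then there are $\beta>0$ and smooth $\omega$-psh functions $u_\eps$, bounded in $C^\beta(X)$, such that $\omega_{u_\eps}^n\to\mu$ weakly as $\eps\to0$.
\end{theorem}

This gives sufficiency in Theorem \ref{t:main}. Indeed, a subsequence of $u_\eps$ converges uniformly to an $\omega$-psh function $u\in C^\beta(X)$, and $\omega_u^n=\mu$ by (F3).

Necessity in Theorem \ref{t:local} is contained in the next proposition. So is necessity in Theorem \ref{t:main}: cover $X$ by finitely many compact subsets of coordinate balls, add to $u$ a potential of $\omega$ on each ball, and restrict $f$ and $T$ to it.

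\begin{proposition}\label{p:necessary}
Let $u$ be a psh function on a bounded domain $\Omega\subset\C^n$, H\"older continuous with exponent $\beta$, and let $K\subset\Omega$ be compact. Put $\alpha:=(\beta/2)^n/(n+1)$. There is a constant $C$ such that
$$\int_K|f|\,(\ddc u)^n\leq C\|f\|_{L^1(\Omega)}^\alpha\qquad\text{for all smooth $f$ with }\|f\|_{*,\Omega}\leq1.$$
\end{proposition}

The proof uses an inequality which, up to the constant, goes back to Fukushima and Okada \cite{FO}.

\begin{lemma}\label{l:poincare}
On a ball $B\subset\C^n$, let $S$ be a closed positive $(n-1,n-1)$-current and $u$ a continuous psh function with $\sup u-\inf u\leq m$. For every real $F\in C_c^\infty(B)$,
$$\int F^2\,\ddc u\wedge S\leq m\int dF\wedge d^cF\wedge S.$$
\end{lemma}

\begin{proof}
By convolution on a slightly smaller ball and (F3), we may suppose that $u$ is smooth. For $\eps>0$ put $p:=\sup u+\eps-u$ and $\xi:=\partial F+(F/p)\,\partial u$. Stokes' formula gives
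$$\int\frac{F^2}{p}\,\ddc u\wedge S
=-\int\Big(\frac{2F}{p}\,dF+\frac{F^2}{p^2}\,du\Big)\wedge d^cu\wedge S
=\int\Big(dF\wedge d^cF-\frac i\pi\,\xi\wedge\overline\xi\Big)\wedge S.$$
Now use $i\xi\wedge\overline\xi\wedge S\geq0$ and $0<p\leq m+\eps$, and let $\eps\to0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:necessary}]
We may assume that $\ell:=\|f\|_{L^1(\Omega)}$ lies in $(0,1]$. Choose $r_0>0$ and compact sets $K=K_n\subset\dots\subset K_0\subset K_{-1}\subset\Omega$, each containing the $r_0$-neighbourhood of the preceding one. For $0\leq k\leq n$ set
$$I_k:=\int_{K_k}f^2\,(\ddc u)^k\wedge\omega_0^{n-k}.$$
Given $0<r\leq r_0$, we can cover any of $K_0,\dots,K_n$ by balls $B(x_j,r/2)$ centred in it, in such a way that the balls $B_j:=B(x_j,r)$ have overlap bounded in terms of $n$. The constants in $\lesssim$ below are independent of $f$ and $r$.

The usual Poincar\'e inequality gives $\int_{B_j}f^2\lesssim r^2\int_{B_j}|df|^2+r^{-2n}(\int_{B_j}|f|)^2$ for Lebesgue measure. Summing over a cover of $K_0$, we get $I_0\lesssim r^2+r^{-2n}\ell^2$. With $a_0:=1/(n+1)$ and $r=r_0\ell^{a_0}$, this reads $I_0\lesssim\ell^{2a_0}$.

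Suppose that $I_k\lesssim\ell^{2a_k}$ for some $k<n$, and put $S:=(\ddc u)^k\wedge\omega_0^{n-k-1}$. Take a closed positive current $T\geq df\wedge d^cf$ of mass at most $2$. The inequality $df\wedge d^cf\wedge S\leq T\wedge S$ is clear for smooth $u$ and passes to uniform limits by (F3). The mass bound in (F3) then gives $\int_{K_k}df\wedge d^cf\wedge S\lesssim1$.

Cover $K_{k+1}$ as above. Choose $\chi_j\in C_c^\infty(B_j)$, equal to $1$ on $B(x_j,r/2)$, with $0\leq\chi_j\leq1$ and $|d\chi_j|\lesssim1/r$. Apply Lemma \ref{l:poincare} on $B_j$ to $F=\chi_jf$. Here $m\lesssim r^\beta$ and $dF\wedge d^cF\lesssim df\wedge d^cf+r^{-2}f^2\omega_0$, so summing over $j$ gives
$$I_{k+1}\lesssim r^\beta\,(1+r^{-2}I_k).$$
The choice $r=r_0\ell^{a_k}$ yields $I_{k+1}\lesssim\ell^{2a_{k+1}}$ with $a_{k+1}:=\beta a_k/2$. Hence $I_n\lesssim\ell^{2\alpha}$, and the Cauchy-Schwarz inequality finishes the proof.
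\end{proof}

\section{Smooth measures with uniformly bounded potentials}\label{s:bounded}

Let $\mu$ be a probability measure on $X$ satisfying Definition \ref{d:holder} with exponent $\alpha\leq1$. This hypothesis is used only in the following lemma.

\begin{lemma}\label{l:smooth}
There are smooth probability measures $\nu_\eps$, $0<\eps\leq\eps_0$, which tend weakly to $\mu$ as $\eps\to0$ and have the following property. Given $A,r>0$, there is a constant $C$ such that every $\nu=\nu_\eps$ satisfies
\begin{equation}\label{e:H}
\int_K(g_1-g_2)^2\,d\nu\leq C\Big(\int_U(g_1-g_2)^2\,\omega^n\Big)^\alpha
\end{equation}
whenever $K\subset X$ is compact, $U$ is an open set containing the $r$-neighbourhood of $K$, and $g_1,g_2$ are smooth functions on $U$ with $|g_i|\leq A$ and $\ddc g_i\geq-A\omega$.
\end{lemma}

\begin{proof}
We first prove \eqref{e:H} for $\mu$ itself, with constants depending on $A$ and $r$. Choose $\chi\in C_c^\infty(U)$ with $0\leq\chi\leq1$, $\chi=1$ on $K$ and $\|\chi\|_{C^2}\lesssim1$. After adding $A$ to both functions, we have $0\leq g_i\leq2A$. For $g=g_i$, the Cauchy-Schwarz inequality gives
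\begin{align*}
\ddc(\chi^2g^2)&=2\chi^2dg\wedge d^cg+2\chi^2g\,\ddc g+4\chi g\,(d\chi\wedge d^cg+dg\wedge d^c\chi)+g^2\ddc(\chi^2)\\
&\geq\chi^2dg\wedge d^cg-C_1\omega.
\end{align*}
So $\chi^2dg_i\wedge d^cg_i$ is bounded by the closed form $T_i:=\ddc(\chi^2g_i^2)+C_1\omega$, whose mass on $X$ is $C_1$. The smooth function $f:=\chi\,(g_1-g_2)^2$ therefore satisfies $df\wedge d^cf\lesssim\omega+T_1+T_2$, and $\|f\|_*\lesssim1$. Definition \ref{d:holder}, applied to a fixed multiple of $f$, gives \eqref{e:H} for $\mu$.

Write $\mu$ as a finite sum of positive measures $\mu_k$, each compactly supported in a chart. Fix $0<\eps_0<1$ such that each chart contains the closed Euclidean $2\eps_0$-neighbourhood of $\supp\mu_k$. The translates of $\mu_k$ by vectors $|h|\leq\eps_0$ satisfy \eqref{e:H} uniformly. To see this, apply the estimate for $\mu\geq\mu_k$ to the functions $g_i(\cdot+h)$, the compact set $(K-h)\cap\supp\mu_k$ and its $r'$-neighbourhood. For a small $r'$ depending only on $r$, the translation maps this neighbourhood into $U$ and distorts $\omega$ by a bounded factor.

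The standard convolution $\mu_{k,\eps}$ of $\mu_k$ at scale $\eps$ is an average of these translates, so it satisfies \eqref{e:H} too. So does $\omega^n$, because $\alpha\leq1$ and the $g_i$ are bounded. We take $\nu_\eps:=(1-\eps)\sum_k\mu_{k,\eps}+\eps\,\omega^n$.
\end{proof}

From here on, $\nu$ denotes any one of the measures $\nu_\eps$. Unless we say otherwise, constants depend only on $X,\omega,\mu$ and the choices just made. They do not depend on $\eps$.

\begin{lemma}\label{l:tail}
If $w$ is a smooth $\omega$-psh function with $\max_Xw=0$, then $\nu\{w\leq-s\}\lesssim s^{-2n}$ for all $s>0$.
\end{lemma}

\begin{proof}
We may assume $s\geq1$. Fix a smooth convex function $\kappa$ on $\R$ which is constant for $t\leq-1$ and equals $t$ for $t\geq-1/2$. The functions $g_1:=\kappa(w/s)$ and $g_2:=\frac12\kappa(2w/s)$ are $\omega$-psh with values in $[-1,0]$. They coincide where $w\geq-s/4$ and differ by at least $1/4$ where $w\leq-s$. By \eqref{e:H} with $K=U=X$, and then (F2),
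$$\nu\{w\leq-s\}\lesssim\Big(\int_{\{w<-s/4\}}\omega^n\Big)^\alpha\lesssim e^{-a\alpha s/4}.$$
The last quantity is $\lesssim s^{-2n}$.
\end{proof}

Here is the sublevel estimate announced in the Introduction.

\begin{proposition}\label{p:sublevel}
Let $\tau>0$, and let $\varphi$ be a smooth function on an open set $U\subset X$ such that $\{\varphi\leq\tau\}$ is compact and $\{\varphi\leq0\}$ is not empty. Suppose that
$$\ddc\varphi+\tau\omega\leq\theta$$
for a positive $(1,1)$-form $\theta$ on $U$ with $\theta^n=\nu$. Then $\nu\{\varphi\leq\tau\}\geq c\,\tau^{2n}$, where $c>0$ is independent of $\eps,\tau,U,\varphi$ and $\theta$.
\end{proposition}

\begin{proof}
Replacing $\varphi$ by $\varphi-\min\varphi$ only shrinks the sublevel sets, so we assume $\min\varphi=0$. Put $m(t):=\nu\{\varphi\leq t\}$, which is positive for $t>0$. We claim that
\begin{equation}\label{e:halving}
m(t/2)\lesssim t^{-2n}\,m(t)^2\qquad\text{for }0<t\leq\tau.
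\end{equation}
Define $\lambda>0$ by $\lambda^n=2m(t)$. If $\lambda>t$, the right-hand side of \eqref{e:halving} exceeds $1/4$ and the claim is trivial. Suppose that $\lambda\leq t$.

The set $E:=\{\varphi\leq t\}$ is compact and $\nu(E)<\lambda^n$. Hence there is a smooth function $\sigma>0$ on $X$ with $\sigma>1$ on $E$ and $\int\sigma\,d\nu=\lambda^n$. By (F1), there is a smooth $w$ with
$$(\lambda\omega_w)^n=\sigma\nu,\qquad\omega_w>0,\qquad\max_Xw=0.$$
Let $x$ be a point where $\varphi-\lambda w$ attains its minimum on $E$. If $\varphi(x)<t$, then $x$ is interior to $E$, and at this point
$$\theta\geq\ddc\varphi+\tau\omega\geq\lambda\,\ddc w+\lambda\omega=\lambda\omega_w.$$
Taking $n$-th powers gives $\sigma(x)\leq1$, which is false. So $\varphi(x)=t$, and therefore $\varphi-\lambda w\geq t$ on $E$. It follows that $w\leq-t/(2\lambda)$ on $\{\varphi\leq t/2\}$. Lemma \ref{l:tail} now gives $m(t/2)\lesssim(\lambda/t)^{2n}$, which is \eqref{e:halving}.

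In terms of $q(t):=t^{-2n}m(t)$, we have shown that $q(t/2)\leq Cq(t)^2$. If $q(\tau)\leq1/C$, then $q(2^{-k}\tau)\leq1/C$ for every $k\geq0$. But $\varphi$ vanishes to second order at its minimum point, and $\nu$ is a positive volume form. So $m(t)\geq c_{\varphi,\nu}\,t^n$ for small $t$, with some $c_{\varphi,\nu}>0$ depending on $\varphi$ and $\nu$. Thus $q(t)\to\infty$ as $t\to0$, and we conclude that $q(\tau)>1/C$.
\end{proof}

\begin{corollary}\label{c:bounded}
Let $u=u_\eps$ be the smooth solution of $\omega_u^n=\nu$ given by (F1), normalized by $\min_Xu=1$. Then $u\leq M$ and $\int_Xdu\wedge d^cu\wedge\omega^{n-1}\leq M$ for a constant $M$ independent of $\eps$.
\end{corollary}

\begin{proof}
Proposition \ref{p:sublevel} with $U=X$, $\varphi=u-1$, $\tau=1$ and $\theta=\omega_u$ gives $\nu\{u\leq2\}\geq c$. If $\max u>2$, Lemma \ref{l:tail} gives $\nu\{u\leq2\}\lesssim(\max u-2)^{-2n}$. This bounds $\max u$. By Stokes' formula, the integral in the statement equals $-\int u\,\ddc u\wedge\omega^{n-1}$, which is at most $\int u\,\omega^n$.
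\end{proof}

\section{Completion of the proofs and further remarks}\label{s:end}

We begin by fixing coordinates. As $\omega$ is K\"ahler, every point $x\in X$ is the origin of a holomorphic chart in which the coefficients of $\omega$ are constant up to $O(|z|^2)$. Such charts are obtained from a finite atlas by translations and quadratic changes of variables with bounded coefficients. After a fixed dilation, we may thus assume that each is a chart onto $B_3$, where $B_R:=\{|z|<R\}$, in which $\omega$ is comparable to $\ddc|z|^2$ and bounded in $C^2$, uniformly in $x$. Fix $0<b\leq1/2$ such that $b\,\ddc|z|^2\leq\omega/4$ in all these charts.

There are constants $0<\delta_0\leq1/2$ and $A>0$ with the following property. If $\delta:=\dist(x,y)\leq\delta_0$, then $y$ lies in the chart at $x$, its coordinate vector $h$ satisfies $|h|\leq\min(1,A\delta)$, and for $z\in B_2$ we have
\begin{equation}\label{e:normal}
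\omega(z+h)\leq(1+A\delta)\,\omega(z),\qquad
\dist(z,z+h)\leq\delta\,\big(1+A(|z|^2+\delta^2)\big).
\end{equation}
Here $\dist$ is the Riemannian distance. The first inequality holds because the coefficients of $\omega$ are Lipschitz. For the second, let $\|h\|$ be the length of $h$ for the metric frozen at the origin. The segment from $z$ to $z+h$ has length $\|h\|(1+O(|z|^2+\delta^2))$. A minimizing geodesic from $x$ to $y$ stays in a region $|z|\lesssim\delta$, so $\delta\geq\|h\|(1-O(\delta^2))$. These two estimates give the inequality.

\begin{proof}[End of the proof of Theorems \ref{t:apriori} and \ref{t:main}]
Let $u=u_\eps$ be as in Corollary \ref{c:bounded}, so that $1\leq u\leq M$. Define
$$\beta:=\min\Big\{\frac{\alpha}{n+1},\frac{b}{AM}\Big\}
\qquad\text{and}\qquad
L:=\sup_{x\neq y}\frac{u(y)-u(x)}{u(y)\dist(x,y)^\beta}.$$
It suffices to bound $L$ independently of $\eps$, and we may assume $L>0$. Since $u$ is smooth and $\beta<1$, the supremum is attained at a pair $x\neq y$. Put
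$$\delta:=\dist(x,y),\qquad\eta:=L\delta^\beta=1-\frac{u(x)}{u(y)}\in(0,1).$$
We must show that $\eta\lesssim\delta^\beta$. This is clear if $\delta>\delta_0$ or $\eta\leq4A\delta$, so we exclude these cases.

Work in the chart at $x$, and set $v(z):=u(z+h)$ on $B_2$. The first inequality in \eqref{e:normal} gives $\ddc v\geq-(1+\eta/4)\,\omega$. The second one, together with the definitions of $L$ and $\beta$, gives
$$v-u\leq\eta v\,\big(1+\beta A(|z|^2+\delta^2)\big)\leq\eta v+b\eta\,(|z|^2+\delta^2).$$
Consequently, the function
$$\varphi:=u-(1-\eta)v+2b\eta|z|^2$$
satisfies $\varphi\geq b\eta(|z|^2-\delta^2)$ on $B_2$. Also $\varphi(0)=0$, by the definition of $\eta$. Take $\tau:=b\eta/2$, so that $\tau\leq\eta/4$. The set $E:=\{\varphi\leq\tau\}$ is contained in $\overline B_1$, hence compact. Moreover,
$$\ddc\varphi+\tau\omega\leq\ddc u+\Big[(1-\eta)\Big(1+\frac\eta4\Big)+\frac\eta2+\frac\eta4\Big]\omega\leq\omega_u.$$
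Proposition \ref{p:sublevel} applies with $\theta=\omega_u$ and yields $\nu(E)\gtrsim\eta^{2n}$.

On $E$ we have $v-u\geq\eta v-\varphi\geq\eta-\tau\geq\eta/2$. Therefore, by \eqref{e:H},
$$\eta^{2n+2}\lesssim\int_{\overline B_1}(v-u)^2\,d\nu\lesssim\|u(\cdot+h)-u\|_{L^2(B_2)}^{2\alpha}
\lesssim\big(|h|\,\|du\|_{L^2(B_3)}\big)^{2\alpha}\lesssim\delta^{2\alpha}.$$
The last step uses Corollary \ref{c:bounded}. Thus $\eta\lesssim\delta^{\alpha/(n+1)}\leq\delta^\beta$, as required.
\end{proof}

In a domain of $\C^n$, translations preserve the Euclidean distance and no weight is needed.

\begin{proof}[End of the proof of Theorem \ref{t:local}]
Let $\mu$ be $W^*(\Omega)$-H\"older continuous. The case $\mu=0$ is trivial, so by scaling we assume that $\mu$ has mass $1$. Regard $\Omega$ as a subset of $X:=\mathbb P^n$ with the Fubini-Study form, given on $\C^n$ by $\omega=\ddc\gamma$, $\gamma:=\frac12\log(1+|z|^2)$. Restricting functions and currents to $\Omega$ shows that $\mu$ is $W^*(X)$-H\"older continuous. Construct $\nu=\nu_\eps$ as in Lemma \ref{l:smooth}, using the single chart $\C^n$ and a small $\eps_0$. Then $\nu\leq\omega^n$ outside a fixed compact set $K\subset\Omega$. Constants may now depend on $\Omega$ too.

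Let $u$ be the solution of $(\ddc u)^n=\nu$, $u|_{b\Omega}=0$, given by (F4). If $u_\eps$ is as in Corollary \ref{c:bounded}, then $\gamma+u_\eps$ has the same Monge-Amp\`ere measure as $u$ and is uniformly bounded on $\overline\Omega$. So $|u|\lesssim1$ by (F5). Fix a smooth strictly psh defining function $\rho$ of $\Omega$. After multiplying it by a large constant independent of $\eps$, we have $\rho\leq u$ on $K$ and $(\ddc\rho)^n\geq\omega^n$ on $\Omega$. By (F5) on $\Omega\setminus K$, it follows that $\rho\leq u\leq0$ on $\Omega$. Hence
$$\int_\Omega du\wedge d^cu\wedge\omega^{n-1}
\leq\int_\Omega(-\rho)\,\ddc u\wedge\omega^{n-1}
=\int_\Omega(-u)\,\ddc\rho\wedge\omega^{n-1}\lesssim1.$$

Let $h\in\C^n$ be so small that $|h|\leq1$ and $U:=\Omega\cap(\Omega-h)$ contains a fixed neighbourhood of $K$. Put $v:=u(\cdot+h)$ and $\eta:=\max_{\overline U}(v-u)$. The last estimate, applied to the extension of $u$ by zero, gives $\int_U(v-u)^2\omega^n\lesssim|h|^2$. Since $\rho\leq u\leq0$, we also have $|v-u|\leq A'|h|$ on $bU$ for a constant $A'$.

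Suppose that $\eta>2A'|h|$, and define
$$\tau:=\frac{\eta}{2(1+\max_{\overline\Omega}\gamma)},\qquad\varphi:=u-v+\eta-\tau\gamma.$$
On $\{\varphi\leq\tau\}$ we have $v-u\geq\eta/2>A'|h|$, so this set is compact in $U$. We have $\varphi\leq0$ where $v-u$ attains its maximum, and $\ddc\varphi+\tau\omega\leq\ddc u$. Use Proposition \ref{p:sublevel}, then \eqref{e:H} on $K$ and $\nu\leq\omega^n$ outside $K$. This gives
$$\eta^{2n+2}\lesssim\int_U(v-u)^2\,d\nu\lesssim|h|^{2\alpha}+|h|^2.$$
In all cases, then, $\eta\lesssim|h|^{\alpha/(n+1)}$. So the functions $u$ are bounded in $C^{\alpha/(n+1)}(\overline\Omega)$. A subsequence converges uniformly as $\eps\to0$, and by (F3) its limit is the required solution.
\end{proof}

\begin{remark}
Proposition \ref{p:necessary} bounds the integral of $|f|$. So a probability measure on $X$ which is locally dominated by Monge-Amp\`ere measures of H\"older continuous psh functions is $W^*(X)$-H\"older continuous, and has a H\"older continuous potential. This subsolution theorem of \cite{DDGHKZ} is thus a consequence of the proof above.
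\end{remark}

\begin{remark}
Theorems \ref{t:main} and \ref{t:local} make no assertion about exponents. On $X$, our exponent $\beta$ depends on the uniform bound $M$. Demailly's regularization gives a better one, depending only on $\alpha$ and $n$, see \cite[Section 4]{DKN}. We do not recover that refinement.
\end{remark}

\section{Comparison with earlier proofs}\label{s:compare}

The proof of sufficiency in \cite{DKN} has three stages. First, $\mu$ is dominated by the Bedford-Taylor capacity, using extremal functions and the Alexander-Taylor inequality. Next, the theory of \cite{K98}, which also starts from Yau's theorem, provides a continuous solution and a stability estimate. Finally, H\"older continuity is obtained by the method of \cite{DDGHKZ}, see also \cite{DN,KN}. This needs Demailly's Hessian estimate for averages along the exponential map, the Kiselman-Legendre transform, and a passage from averages to pointwise bounds. The last two stages are quoted in \cite{DKN}. Here Section \ref{s:bounded} takes the place of the first two stages, and the first proof in Section \ref{s:end} takes the place of the third.

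Several ingredients are borrowed. The use of $\ddc(g^2)$ in Lemma \ref{l:smooth} and of truncations in Lemma \ref{l:tail} follows \cite{DKN}. So does the induction on the number of factors $\ddc u$ in Proposition \ref{p:necessary}. There, Lemma \ref{l:poincare} replaces the splitting of $u$ into a smooth part and a remainder; its use on small balls is in the spirit of Catlin's subelliptic estimates \cite{Ca}. Proposition \ref{p:sublevel} is a form of Ko\l odziej's stability estimate. Its proof follows the auxiliary equation method of Guo, Phong and Tong \cite{GPT} and ends with a version of De Giorgi's iteration. The closest arguments are the lower bound for local sublevel sets in \cite{GP}, and the comparisons with the potential of a cut-off measure by Guedj and Lu \cite{GL} and Dang \cite{Da}. The H\"older estimates of \cite{GPTW,Da} avoid capacities in this way. They concern $L^p$ densities, and they retain Demailly's regularization and the Kiselman-Legendre transform.

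Maximizing a function of two points is a standard device, see Ishii and Lions \cite{IL}. Weights depending on $u$ are familiar from gradient estimates such as B\l ocki's \cite{Bl}, and comparison with translates is classical for the Dirichlet problem \cite{BT}. Ko\l odziej's first H\"older estimate \cite{K08} glues local regularizations and also gives an exponent depending on the data. Chu and Liu \cite{CL} obtain a modulus of continuity for Hessian equations from stability and a global sup-convolution. For $L^p$ densities, Hu and Zhou \cite{HZ} reach the optimal range of exponents, up to the endpoint, by regularizing with a K\"ahler-Ricci flow. They report that McCleerey announced the same estimate in November 2026, with a proof by a two-point maximum principle. We have not seen that proof.

\end{document}
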